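\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\zo}{\{0,1\}}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathsf R}
\newcommand{\D}{\mathsf D}
\newcommand{\w}{\mathsf w}
\newcommand{\QS}{\mathsf{QS}}
\newcommand{\HD}{\mathrm{HD}}
\newcommand{\CIP}{\mathrm{CIP}}
\newcommand{\List}{\mathrm{List}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bj}{\mathbf j}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

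\title{Constant-Cost Communication is Maximally Far from\\ $k$-Hamming Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Fang, G\"o\"os, Harms, and Hatami showed that some problem of constant randomized communication cost cannot be solved with constantly many queries to a $k$-Hamming Distance oracle. G\"o\"os, Harms, and Riazanov raised the lower bound to $\widetilde\Omega(\sqrt n)$ queries. We obtain a linear bound: one constant-cost problem on $n$ bits needs $\Theta(n/k)$ queries, for every $1\le k\le n$.

The separation is not special to Hamming distance. For every Boolean oracle, either one query solves every problem, or some constant-cost problem needs $\Omega(n)$ queries. If the oracle itself has constant cost, as $k$-Hamming Distance does for fixed $k$, then for every $\varepsilon>0$ some constant-cost problem needs $(1-\varepsilon)n$ queries. This is nearly the cost of sending the whole input.
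\end{abstract}

\tableofcontents

\section{Introduction}

With shared random coins, Alice and Bob can test two $n$-bit strings for equality by exchanging $O(1)$ bits. Total problems whose randomized cost does not grow with $n$ are called \emph{constant-cost}. One way to compare two such problems is to give a deterministic protocol an oracle for the first, and count the queries it needs for the second. The following oracles account for many of the familiar constant-cost protocols.

\begin{example}[Hamming distance oracles]
On binary strings $a,b$ of any common length, $\HD_k$ reports whether $\dist(a,b)=k$, and $\HD_{\le k}$ reports whether $\dist(a,b)\le k$. The case $k=0$ is \textsc{Equality}. For fixed $k$, both problems have constant cost \cite{HSZZ06}. \qed
\end{example}

Write $\R(F)$ for the public-coin randomized cost of $F$, and $\D^{\cQ}(F)$ for the number of deterministic queries to an oracle $\cQ$ needed to compute $F$. The players may encode their inputs arbitrarily before each query; see Section~\ref{sec:defs}.

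The main theorem of Fang, G\"o\"os, Harms, and Hatami \cite{FGHH25} gives a constant-cost problem, \textsc{$\{4,4\}$-Hamming Distance}, with $\D^{\HD_k}(F)=\omega(1)$ for every constant $k$. That problem can be solved by binary search with $O(\log n)$ \textsc{Equality} queries, so a large gap needs a different example. G\"o\"os, Harms, and Riazanov \cite{GHR25} found one, with $\D^{\HD_k}(F)=\widetilde\Omega(\sqrt n)$. In the other direction, $n+1$ queries always suffice, because a query can carry one bit.

\begin{question}\label{q:main}
How many queries to $\HD_k$ can a constant-cost problem require? Does some other oracle handle all constant-cost problems with substantially fewer?
\end{question}

We answer both parts. The number is linear in $n$, and it stays linear for every oracle that does not trivialize all of communication complexity.

\subsection{One Problem for Every $k$}

Our hard problem is a version of \textsc{Inner Product} in which the inputs are first encoded.

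\begin{example}[Coded Inner Product]
Fix a parameter $r$. The players cut $x,y\in\zo^n$ into $O(r)$ blocks $x_i,y_i$. They encode each block with a systematic linear code $E$ over $\F_{256}$, chosen so that entrywise products $E(a)*E(b)$ lie in a code $V$ of constant rate and relative distance at least $1/2$. Put
\[
Z(x,y)=\sum_i E(x_i)*E(y_i)\in V,
\qquad
\CIP_r(x,y)=1\iff Z(x,y)=0 .
\]
Section~\ref{sec:cip} gives the details. \qed
\end{example}

For constant $r$, the following protocol shows that $\CIP_r$ has constant cost.

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
\textbf{Protocol 1: testing whether $Z(x,y)=\zeta$, for a fixed $\zeta\in V$.}
\begin{enumerate}
\item The players use public coins to pick two independent uniform coordinates of the code.
\item For each chosen coordinate $j$, Alice sends the symbols $E(x_i)_j$ for all $i$.
\item Bob announces whether $\sum_i E(x_i)_jE(y_i)_j=\zeta_j$ at both coordinates.
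\end{enumerate}
\end{minipage}}
\end{center}

\begin{theorem}[Main result]\label{thm:main}
The problem $F=\CIP_{512}$ has $\R(F)=O(1)$, and for all $1\le k\le n$,
\[
\D^{\HD_k}(F)=\Theta(n/k)\qquad\text{and}\qquad \D^{\HD_{\le k}}(F)=\Theta(n/k),
\]
with absolute implied constants. Moreover, every constant-cost problem can be solved with $O(n/k)$ queries to $\HD_{\le k}$, with a constant depending only on its cost.
\end{theorem}

The proof also applies to the \emph{distance compositions} of \cite{FGHH25}, which include \textsc{$\{4,4\}$-Hamming Distance}. That paper asks for a constant-cost problem that reduces to no such composition of $\HD_k$. Our problem is linearly far from all of them.

\begin{corollary}\label{cor:comp}
Let $\cQ$ be obtained from finite sets of matrices by finitely many constant-query reductions and distance compositions. Then $\D^{\cQ}(\CIP_{512})=\Omega(n)$.
\end{corollary}

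\subsection{Arbitrary Oracles}

No single problem is hard for all oracles, since a problem is an oracle for itself. So we now let the problem depend on the oracle. The \emph{VC dimension} of a Boolean matrix is the largest $d$ such that some $d$ columns show all $2^d$ patterns. The VC dimension of an oracle is the supremum over its matrices.

\begin{theorem}[Every oracle]\label{thm:vc}
Let $d\ge1$ and $n\ge 2^{13}d$. There is an $n$-bit problem $F$ with $\R(F)=O(d)$ such that
\[
\D^{\cQ}(F)\ \ge\ \frac{n}{1024\,d}
\]
for every Boolean oracle $\cQ$ whose VC dimension is at most $d$, and for every one whose randomized cost is at most $d$. Conversely, every $n$-bit problem can be solved with $O(n/d)$ queries to the oracle consisting of all matrices of VC dimension at most $d$.
\end{theorem}

An oracle of unbounded VC dimension contains every Boolean matrix, up to copying, permuting, and deleting rows and columns. This gives a dichotomy.

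\begin{corollary}\label{cor:dichotomy}
For every Boolean oracle $\cQ$, either every problem can be solved with one query to $\cQ$, or some constant-cost problem needs $\Omega(n)$ queries to $\cQ$.
\end{corollary}

Fang, Hambardzumyan, Harms, and Hatami \cite{FHHH24} proved the second alternative with $\omega(1)$ in place of $\Omega(n)$, for oracles that exclude large \textsc{Greater-Than} submatrices. Corollary~\ref{cor:dichotomy} also covers \textsc{Greater-Than} and all other oracles of bounded sign-rank.

\subsection{The Leading Constant}

These bounds leave open the possibility that $\HD_k$, for a large fixed $k$, saves a large constant factor on every constant-cost problem. It does not, and neither does any other constant-cost oracle.

\begin{theorem}[Optimal leading constant]\label{thm:sharp}
For all constants $c$ and $\varepsilon>0$ there is a constant-cost problem $F$ such that, for all large $n$,
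\[
\D^{\cQ}(F)\ \ge\ (1-\varepsilon)\,n
\]
for every Boolean oracle $\cQ$ of randomized cost at most $c$.
\end{theorem}

By the last part of Theorem~\ref{thm:vc}, the hypothesis on $\cQ$ cannot be weakened to bounded VC dimension.

\subsection{Earlier Work and Remaining Questions}

\paragraph{Equality oracles.}
Chattopadhyay, Lovett, and Vinyals \cite{CLV19} gave a problem of randomized cost $O(\log n)$ that needs $\Omega(n)$ \textsc{Equality} queries. For constant-cost problems, the lower bound went from $\omega(1)$ and $\Omega(\log n)$ \cite{HWZ22,HHH23} to $\Omega(\sqrt n)$ \cite{GHR25}. A linear bound is posed as an open problem in \cite{GHRS26}, following \cite{CHHS23,GHR25}.

\paragraph{The construction.}
Protocol~1 is the verification step of the Merlin--Arthur protocol of Aaronson and Wigderson \cite{AW09}, in Rubinstein's version with algebraic-geometry codes \cite{Rub18}. Fixing Merlin's message gives a total problem. The recent preprint \cite{NOF26} uses a coded inner product of the same kind, with a constant-cost protocol, to separate $\mathsf{BPP}$ from $\mathsf{NP}$ optimally in the number-on-forehead model. For \textsc{Equality} alone, an $\Omega(n)$ bound follows from such a construction by the $\gamma_2$-norm method of \cite{HHH23}. We therefore claim no priority for the construction or for that case. Passing from \textsc{Equality} to $\HD_k$ by simulation loses a logarithmic factor, and it says nothing about general oracles. Our contribution is the lower bounds for these oracles.

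\paragraph{The techniques.}
The weight of Section~\ref{sec:weight} is a signed version of the $\eta$-area of rectangle partitions in \cite{CLV19}, and Lemma~\ref{lem:compare} is essentially their bound for monotone matrices. Approximating a matrix of small VC dimension under a product distribution goes back to Kremer, Nisan, and Ron \cite{KNR99}. Summing such approximations over all scales is the chaining idea from probability theory \cite{Dud67}.

\paragraph{What remains open.}
The problem in Theorem~\ref{thm:sharp} is chosen at random, and we do not know an explicit one. We also do not know the best leading constant for specific oracles of non-constant cost, such as \textsc{Greater-Than}. Finally, we give no new bound for \textsc{$\{4,4\}$-Hamming Distance} itself.

\section{Proof Overview}

\paragraph{Notation.}
Logarithms are to base $2$. We identify a set of entries with its indicator matrix, and write $\mu$ for the uniform measure on the entries of a matrix. We write $M\circ M'$ for the entrywise product, $\ip{M}{M'}$ for the sum of its entries, and $|M|=\sum_{x,y}|M(x,y)|$.

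\subsection{Step 1: A Dense Piece of Inner Product}

The word $Z(x,y)$ has only $O(n/r)$ bits, and it determines the inner product of $x$ and $y$ modulo $2$. So the $1$-entries of $\CIP_r$ have density $2^{-O(n/r)}$, and the Hadamard matrix $\chi(x,y)=(-1)^{\ip xy}$ equals $1$ on all of them. Thus $\CIP_r$ has correlation $2^{-O(n/r)}$ with $\chi$. It remains to show that short oracle protocols have much smaller correlation.

\subsection{Step 2: Signed Sums of Rectangles}

Every rectangle has correlation at most $2^{-n/2}$ with $\chi$, so we would like to replace each query by a few rectangles. Doing this to exponential accuracy, separately for each query, is far too expensive. Instead we write each query \emph{exactly} as a signed sum of rectangles, and charge $\mu(R)^\theta$ for a rectangle $R$, where $\theta<1$. Many rectangles are affordable if they are small. The total charge is the \emph{weight} of the query. Weights multiply along a protocol, and a matrix of weight $2^{o(n)}$ has correlation $2^{-\Omega(n)}$ with $\chi$.

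For $\HD_k$ we remove one differing coordinate at a time, and obtain weight $2^{O(k)}$ at $\theta=3/4$. For a general oracle we take approximations $P_j$ of error $2^{-j}$, and expand the query as $\sum_j(P_j-P_{j-1})$. The $j$th difference uses $2^{O(dj)}$ rectangles of total measure $O(2^{-j})$. This gives constant weight at $\theta=1-\Theta(1/d)$.

\subsection{Step 3: One Bit per Query}

Step 2 loses a constant factor in the exponent. To avoid this loss, we start the telescoping sum at a small constant error, so that corrections are rare. A protocol with $q$ queries then becomes, up to a small error, a sum of about $2^q$ matrices, each described by $O(n)$ bits per row and column. We replace the Hadamard matrix by a random sign matrix of rank $O(n)$ over $\F_2$, with a much larger implied constant. A counting argument shows that each summand contributes only about $2^n$ to the inner product with this matrix, whereas the total must be about $2^{2n}$. This forces $q\approx n$.

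\section{Coded Inner Product}\label{sec:cip}

We use the following theorem of Garcia and Stichtenoth \cite{GS96}, specialized to $\F_{256}$. For every $i\ge1$ there is a function field with full constant field $\F_{256}$, genus at most $16^i$, and at least $15\cdot16^i$ rational places. The next lemma is a standard consequence.

\begin{lemma}[Multiplication codes]\label{lem:code}
Let $m=16^i$ with $i\ge0$. There are a linear map $E\colon\F_{256}^m\to\F_{256}^{8m}$ and a subspace $V\subseteq\F_{256}^{8m}$ of dimension at most $4m$ such that:
\begin{enumerate}
\item the first $m$ coordinates of $E(a)$ are $a$;
\item $E(a)*E(b)\in V$ for all $a,b$;
\item every nonzero word of $V$ has at least $4m$ nonzero coordinates.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m=1$ use the repetition code. Otherwise take the function field above, a rational place $P$, and $8m$ other rational places. By Riemann--Roch, $\mathcal L((2m-1)P)$ has dimension at least $m$. Products of two of its elements lie in $\mathcal L((4m-2)P)$. This space has dimension at most $4m-1$, and its nonzero elements have at most $4m-2$ zeros. Let $V$ be its image under evaluation at the $8m$ places.

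Evaluation is injective, so any $m$-dimensional subspace of $\mathcal L((2m-1)P)$ gives a code of dimension $m$. Reorder the places so that the first $m$ form an information set, and let $E$ be the systematic encoder.
\end{proof}

Given $1\le r\le n$, let $m$ be the largest power of $16$ with $m\le n/r$. Cut $x,y\in\zo^n$ into $\lceil n/m\rceil\le16r$ blocks of length $m$, padding with zeros. View bits as elements of $\F_2\subseteq\F_{256}$, and set $Z(x,y)=\sum_iE(x_i)*E(y_i)$.

\begin{proposition}\label{prop:cip}
The map $Z\colon\F_2^n\times\F_2^n\to V$ is $\F_2$-bilinear and has the following properties.
\begin{enumerate}
\item $|V|\le 2^{32n/r}$.
\item The sum of the first $m$ coordinates of $Z(x,y)$ is $\ip xy\in\F_2$.
\item For every $\zeta\in V$, the matrix $\one[Z=\zeta]$ has a protocol of cost at most $256r+1$ and error at most $1/4$.
\end{enumerate}
In particular, $\CIP_r=\one[Z=0]$ has density at least $2^{-32n/r}$, and $\ip xy=0$ on all its $1$-entries.
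\end{proposition}

\begin{proof}
We have $|V|\le256^{4m}\le2^{32n/r}$. The second property holds because $E$ is systematic. Protocol~1 sends at most $2\cdot16r\cdot8+1$ bits, and accepts if $Z(x,y)=\zeta$. Otherwise $Z(x,y)-\zeta$ is a nonzero word of $V$, so each sampled coordinate detects this with probability at least $1/2$. Finally, for each $x$, the kernel of $y\mapsto Z(x,y)$ has density at least $1/|V|$.
\end{proof}

\section{Separations from the $k$-Hamming Distance Hierarchy}

\subsection{Definitions: Protocols and Oracles}\label{sec:defs}

We follow the model of \cite{FGHH25}. An \emph{oracle} $\cQ$ is a set of finite total matrices with entries in a finite alphabet. Its \emph{query set} $\QS(\cQ)$ is its closure under copying, deleting, and permuting rows and columns.

An oracle protocol for a matrix $F$ on $X\times Y$ is a tree. Each inner node holds a matrix in $\QS(\cQ)$ indexed by $X\times Y$, and has one child for each possible answer. Each leaf holds an output, which must equal $F(x,y)$ for all inputs that reach it. The least depth of such a tree is $\D^{\cQ}(F)$. A problem \emph{reduces} to $\cQ$ if this depth is bounded by a constant.

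The cost $\R(F)$ refers to public coins and error $1/4$. The output is determined by the transcript, so once the coins are fixed, a protocol of cost $c$ has constant output on each of at most $2^c$ rectangles partitioning the inputs. The randomized cost of an oracle is the supremum over its matrices. Passing to the query set increases neither randomized cost nor VC dimension.

We will use the following consequence of Hoeffding's inequality:
\begin{equation}\label{eq:boost}
\text{the majority of $8j$ independent runs errs with probability at most $e^{-j}\le2^{-j}$.}
\end{equation}
Ties may be broken in any way; we break them towards $0$.

\subsection{The Weight of an Oracle}\label{sec:weight}

\begin{definition}[Weight]
Let $3/4\le\theta<1$. For a real matrix $M$, define the norm
\[
\|M\|_\theta=\min\Big\{\sum_R|c_R|\,\mu(R)^\theta\ :\ M=\sum_Rc_R\one_R\Big\},
\]
where $R$ ranges over rectangles. The \emph{weight} of a matrix $Q$ over a finite alphabet is $\w_\theta(Q)=\sum_\lambda\|\one[Q=\lambda]\|_\theta$. The weight $\w_\theta(\cQ)$ of an oracle is the supremum of $\w_\theta(Q)$ over $Q\in\QS(\cQ)$.
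\end{definition}

Weights are at least $1$, since $\mu(R)^\theta\ge\mu(R)$. By the triangle inequality, merging letters of the alphabet does not increase the weight.

\begin{lemma}[Weights multiply]\label{lem:mult}
Let $M$ be a real matrix on $X\times Y$.
\begin{enumerate}
\item For a nonempty rectangle $R$, we have $\|M\circ\one_R\|_\theta\le\mu(R)^\theta\,\|M|_R\|_\theta$, where the last norm uses the uniform measure on $R$.
\item If $Q\in\QS(\cQ)$ is indexed by $X\times Y$, then $\sum_\lambda\|M\circ\one[Q=\lambda]\|_\theta\le\w_\theta(\cQ)\,\|M\|_\theta$.
\item If $\D^{\cQ}(F)\le q$, then $\w_\theta(F)\le\w_\theta(\cQ)^q$.
\end{enumerate}
\end{lemma}

\begin{proof}
A subrectangle of relative measure $\alpha$ in $R$ has measure $\alpha\mu(R)$, which proves the first item. Since $Q|_R\in\QS(\cQ)$, it follows that
\[
\sum_\lambda\|\one_R\circ\one[Q=\lambda]\|_\theta\le\mu(R)^\theta\,\w_\theta(\cQ).
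\]
Apply this to each rectangle in an optimal representation of $M$ to get the second item.

For the third, let $S_v$ be the set of inputs reaching node $v$. At the root, $\|S_v\|_\theta=1$. By the second item, the sum of the norms at the children of $v$ is at most $\w_\theta(\cQ)\|S_v\|_\theta$. Hence the sum over the leaves is at most $\w_\theta(\cQ)^q$. Now group the leaves by their outputs.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $\cQ$ be an oracle of finite weight $\w_\theta(\cQ)$. If a protocol computes $\CIP_r$ on $n$ bits with $q$ queries to $\cQ$, then
\[
q\log\w_\theta(\cQ)\ \ge\ \Big(\frac{1-\theta}{2}-\frac{32}{r}\Big)n .
\]
\end{proposition}

\begin{proof}
Let $F=\CIP_r$ and $\chi(x,y)=(-1)^{\ip xy}$. The matrix $\chi$ has spectral norm $2^{n/2}$. So for every rectangle $R$,
\[
\big|\E_\mu[\chi\one_R]\big|\le\min\{\mu(R),2^{-n/2}\}\le\mu(R)^\theta\,2^{-(1-\theta)n/2}.
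\]
By Proposition~\ref{prop:cip} and Lemma~\ref{lem:mult},
\[
2^{-32n/r}\le\E_\mu[F]=\E_\mu[\chi F]\le\|F\|_\theta\,2^{-(1-\theta)n/2}\le\w_\theta(\cQ)^q\,2^{-(1-\theta)n/2}.\qedhere
\]
\end{proof}

\subsection{The Weight of Hamming Distance and Its Compositions}

In this subsection $\theta=3/4$, and we write $\w=\w_{3/4}$. It is convenient to treat Hamming distance and its compositions together.

\begin{definition}[List oracle]
Let $\cP$ be a set of $\Lambda$-valued matrices, each with its rows and columns indexed by a common set. For $P_1,\dots,P_L\in\cP$, consider strings $x,y$ whose $i$th entries are indices of $P_i$. The oracle $\List_k[\cP]$ answers $\bot$ if $x$ and $y$ differ in more than $k$ positions. Otherwise it returns the values $P_i(x_i,y_i)$ at the positions where $x_i\ne y_i$, in order of position.
\end{definition}

A \emph{distance-$k$ composition} of $\cP$, in the sense of \cite{FGHH25}, applies a fixed function to this answer. If $\cP$ consists of one constant $2\times2$ matrix, the answer is equivalent to $\min\{\dist(x,y),k+1\}$.

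\begin{lemma}\label{lem:list}
Let $\kappa=\max\{|\Lambda|,\w(\cP)\}$. Then $\w(\List_k[\cP])\le(36\kappa)^{k+1}$. In particular, $\HD_k$ and $\HD_{\le k}$ have weight at most $36^{k+1}$.
\end{lemma}

Before proving the lemma, we derive its consequences.

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main} and Corollary~\ref{cor:comp}]
With $\theta=3/4$ and $r=512$, Proposition~\ref{prop:lower} gives $q\log\w(\cQ)\ge n/16$. For the Hamming distance oracles, Lemma~\ref{lem:list} then gives
\[
q\ \ge\ \frac{n}{96(k+1)} .
\]
For the corollary, note that a finite set of matrices has finite weight: each matrix in its query set splits into boundedly many monochromatic rectangles. Finite weight is preserved by reductions (Lemma~\ref{lem:mult}) and by distance compositions (Lemma~\ref{lem:list}).
\end{proof}

The upper bounds are in Appendix~\ref{app:hd}. To prove Lemma~\ref{lem:list}, we need a cheap way to compare two elements of an ordered set.

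\begin{lemma}[Comparison]\label{lem:compare}
Let $u\colon X\to\Omega$ and $v\colon Y\to\Omega$, where $\Omega$ is totally ordered. There is a partition of $X\times Y$ into rectangles $R$, each with a \emph{pivot} $z_R\in\Omega$, such that $\sum_R\mu(R)^{3/4}\le6$ and the following holds on each $R$. The pivot lies weakly between $u(x)$ and $v(y)$, and the same one of $u(x)<v(y)$, $u(x)=v(y)$, $u(x)>v(y)$ holds throughout $R$.
\end{lemma}

\begin{proof}
We use induction on $|X|$, discarding empty rectangles. Let $z$ be a median value of $u$. Split $X$ into $X_<,X_=,X_>$ by comparing $u(x)$ with $z$, and split $Y$ in the same way using $v$. Seven of the nine resulting rectangles have the required property with pivot $z$. By H\"older's inequality they contribute at most $7^{1/4}$.

The other two are $X_<\times Y_<$ and $X_>\times Y_>$. Both $X_<$ and $X_>$ have size at most $|X|/2$. If $\beta_<,\beta_>$ are the densities of $Y_<,Y_>$, then by induction these rectangles contribute at most
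\[
6\cdot2^{-3/4}\big(\beta_<^{3/4}+\beta_>^{3/4}\big)\le6\cdot2^{-1/2}.
\]
Finally, $7^{1/4}+6\cdot2^{-1/2}<6$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:list}]
Omit $\cP$ from the notation, and let $\List_{-1}$ be the constant answer $\bot$, which has weight $1$. We show that $\w(\List_k)\le36\kappa\,\w(\List_{k-1})$ for $k\ge0$.

Take $Q\in\QS(\List_k)$, so that its rows and columns carry strings $x$ and $y$. Order each index set arbitrarily, order the strings lexicographically, and apply Lemma~\ref{lem:compare}. On a rectangle where $x=y$, the matrix $Q$ is constant.

Consider any other rectangle, with pivot string $z$. Let $p(x)$ be the first position where $x$ differs from $z$, or $\infty$ if there is none. Define $p(y)$ likewise, and put $p=\min\{p(x),p(y)\}$. We claim that $p$ is the first position where $x$ and $y$ differ. They agree before $p$. If $p(x)\ne p(y)$, exactly one of them differs from $z$ at $p$. If $p(x)=p(y)$, then $z$ lies strictly between $x$ and $y$, so $x_p$ and $y_p$ lie on opposite sides of $z_p$.

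Apply Lemma~\ref{lem:compare} again inside this rectangle, now to $p(x)$ and $p(y)$. The resulting partition of the whole matrix satisfies $\sum_R\mu(R)^{3/4}\le36$. Put $\lambda(x,y)=P_p(x_p,y_p)$. On each new rectangle $R$, one of three cases holds throughout.
\begin{enumerate}
\item If $p(x)<p(y)$, Alice knows $p$, $x_p$, and $y_p=z_p$. So $\lambda$ depends only on the row, and has weight at most $|\Lambda|$ on $R$. Alice replaces $x_p$ by $z_p$.
\item If $p(x)>p(y)$, the same holds with the players exchanged.
\item If $p(x)=p(y)$, then $p$ equals the second pivot and is constant on $R$. So $\lambda|_R\in\QS(\cP)$ has weight at most $\w(\cP)$. Both players replace their $p$th entry by $z_p$.
\end{enumerate}
In each case the players locally compute strings $x',y'$ that agree at $p$ and are unchanged elsewhere. On $R$, the value of $Q$ is determined by $\lambda$ and by the query $\List_{k-1}(x',y')$. The second item of Lemma~\ref{lem:mult} gives $\w(Q|_R)\le\kappa\,\w(\List_{k-1})$. Summing over the partition, using the first item, completes the proof.
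\end{proof}

\section{Separations from Arbitrary Oracles}

We now bound the weight of an oracle about which we know only its VC dimension or its randomized cost. Here we use cancellation between rectangles. We need Haussler's packing theorem \cite{Hau95}: if a set of Boolean vectors has VC dimension at most $d$, and any two of them differ on more than a $\delta$ fraction of the coordinates, where $0<\delta\le1$, then the set has at most $e(d+1)(2e/\delta)^d$ elements.

\begin{lemma}\label{lem:approx}
Let $d\ge1$, and let $Q$ be a Boolean matrix whose VC dimension or randomized cost is at most $d$. For every $j\ge1$ there is a Boolean matrix $P_j$ with $\mu(P_j\ne Q)\le2^{-j}$ that is constant on each part of a partition into at most $2^{8dj}$ rectangles.
\end{lemma}

\begin{proof}
If $\R(Q)\le d$, use \eqref{eq:boost} and fix the coins by averaging. If the VC dimension is at most $d$, choose a maximal set of rows that pairwise differ on more than a $2^{-j}$ fraction of the columns. Replace every row by a chosen row that differs from it on at most a $2^{-j}$ fraction. Each chosen row accounts for at most two rectangles, so the total number is at most
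\[
2e(d+1)(2e)^d\,2^{dj}\le2^{7d+dj}\le2^{8dj}.\qedhere
\]
\end{proof}

\begin{lemma}[Chaining]\label{lem:chain}
Let $d\ge1$, and let $\cQ$ be a Boolean oracle whose VC dimension or randomized cost is at most $d$. Then $\w_\theta(\cQ)\le16$ for $\theta=1-\frac1{64d}$.
\end{lemma}

\begin{proof}
Let $Q\in\QS(\cQ)$, take $P_j$ from Lemma~\ref{lem:approx}, and put $P_0=0$. The matrix is finite, so $P_j=Q$ for all large $j$. Thus $Q=\sum_{j\ge1}(P_j-P_{j-1})$ is a finite sum.

The $j$th difference has entries in $\{-1,0,1\}$. It is constant on each part of the common refinement of the two partitions, which has at most $2^{16dj}$ rectangles. The rectangles on which it is nonzero have total measure at most $3\cdot2^{-j}$. By H\"older's inequality,
\[
\|P_j-P_{j-1}\|_\theta\le\big(2^{16dj}\big)^{1-\theta}\big(3\cdot2^{-j}\big)^\theta\le2^{j/4}\cdot3\cdot2^{-3j/4}=3\cdot2^{-j/2}.
\]
Hence $\|Q\|_\theta\le3/(\sqrt2-1)<7.5$. The complement has norm at most $1+\|Q\|_\theta$, so $\w_\theta(Q)\le16$.
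\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:vc}]
Take $F=\CIP_r$ with $r=2^{13}d$. Then $\R(F)=O(d)$ by Proposition~\ref{prop:cip}. By Proposition~\ref{prop:lower} and Lemma~\ref{lem:chain}, a protocol with $q$ queries satisfies
\[
4q\ \ge\ \Big(\frac1{128d}-\frac1{256d}\Big)n=\frac n{256d}.\qedhere
\]
\end{proof}

The matching upper bound is in Appendix~\ref{app:vc}.

\section{One Bit per Query}

In this section we prove Theorem~\ref{thm:sharp}. Fix an integer $c\ge1$ and $0<\varepsilon<1$. Put $\gamma=\varepsilon/10$ and $N=2^n$. Choose $0<\tau\le1/2$ and a positive integer $J$, depending only on $\varepsilon$, such that
\begin{equation}\label{eq:params}
(1-\tau)^{-1}\le2^\gamma\qquad\text{and}\qquad4\cdot2^{-J}\le\tau^2 .
\end{equation}

A \emph{run} is an $N\times N$ Boolean matrix of deterministic communication cost at most $c$. Given a sequence of runs and $j\ge0$, let $P_j$ be the entrywise majority of the first $8J(j+1)$ of them. For $a\in\zo$, put
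\[
\Delta_{a,0}=\one[P_0=a],\qquad\Delta_{a,j}=\one[P_j=a]-\one[P_{j-1}=a]\quad(j\ge1).
\]

\begin{definition}[Simple matrix]
A matrix is \emph{simple} if it has the form $\pm\Delta^{(1)}_{a_1,j_1}\circ\dots\circ\Delta^{(q)}_{a_q,j_q}$ with $q\le n$ and $j_1+\dots+j_q\le n$. Each factor is built from its own sequence of runs.
\end{definition}

Simple matrices have entries in $\{-1,0,1\}$, and their definition does not refer to any particular oracle or protocol. We need two lemmas about them, proved in the subsections below. The first says that protocols are sums of few simple matrices.

\begin{lemma}[Expansion]\label{lem:expand}
Suppose that an $N\times N$ Boolean matrix $F$ is computed with $q\le n$ queries to a Boolean oracle of randomized cost at most $c$. Then there is a family of at most $2^qN^{4\gamma}$ random simple matrices $M_t$ such that, for all $x,y$,
\[
\Big|F(x,y)-\sum_t\E M_t(x,y)\Big|\le N^{-2\gamma}
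\qquad\text{and}\qquad
\sum_t\E|M_t(x,y)|\le N^\gamma .
\]
\end{lemma}

The second provides a matrix of low rank that correlates with no simple matrix.

\begin{lemma}[A hard sign matrix]\label{lem:random}
There is a constant $h=h(c,\varepsilon)$ such that, for all large $n$, there are vectors $u_x,v_y\in\F_2^{hn}$, for $x,y\in\zo^n$, with the following property. The matrix $\chi(x,y)=(-1)^{\ip{u_x}{v_y}}$ satisfies, for every simple $M$,
\[
|\ip M\chi|\le N^{-3\gamma}|M|+(n+1)N^{1+4\gamma}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take $h$, $u_x$, $v_y$, and $\chi$ from Lemma~\ref{lem:random}. Apply Proposition~\ref{prop:cip} with input length $hn$ and $r=\lceil32h/\gamma\rceil$, so that $|V|\le N^\gamma$. Let $\zeta$ be the most frequent value of $Z(u_x,v_y)$ over all pairs $(x,y)$, and define
\[
F(x,y)=\one[Z(u_x,v_y)=\zeta].
\]
Then $\R(F)\le256r+1$, which depends only on $c$ and $\varepsilon$. Also $|F|\ge N^{2-\gamma}$, and $\chi$ is constant on the $1$-entries of $F$.

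Suppose that $F$ is computed with $q\le n$ queries to an oracle of cost at most $c$. The two lemmas give
\begin{align*}
N^{2-\gamma}\le|\ip F\chi|
&\le N^{2-2\gamma}+\sum_t\E\,|\ip{M_t}\chi|\\
&\le N^{2-2\gamma}+N^{-3\gamma}\cdot N^{2+\gamma}+2^qN^{4\gamma}\cdot(n+1)N^{1+4\gamma}.
\end{align*}
For large $n$, the first two terms sum to at most $N^{2-\gamma}/2$. Therefore
\[
2^q\ge\frac{N^{1-9\gamma}}{2(n+1)}\ge N^{1-10\gamma},
\]
that is, $q\ge(1-\varepsilon)n$.
\end{proof}

\subsection{Expanding a Protocol}

\begin{proof}[Proof of Lemma~\ref{lem:expand}]
By adding redundant queries, we may assume that the protocol is a complete binary tree of depth $q$. For each inner node $v$, independently, draw a sequence of independent runs from the randomized protocol for its query $Q_v$. Write $P_{v,j}$ and $\Delta_{v,a,j}$ for the resulting random matrices. Fix an entry $(x,y)$ and omit it from the notation.

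By \eqref{eq:boost}, $\Pr[P_{v,j}\ne Q_v]\le2^{-J(j+1)}$. Hence
\begin{equation}\label{eq:node}
\one[Q_v=a]=\sum_{j\ge0}\E\Delta_{v,a,j}
\qquad\text{and}\qquad
\sum_{a\in\zo}\E|\Delta_{v,a,j}|\le\tau^{2j}.
\end{equation}
The identity follows by telescoping. For $j=0$, the second sum equals $1$. For $j\ge1$, it equals $2\Pr[P_{v,j}\ne P_{v,j-1}]\le4\cdot2^{-Jj}$, which is at most $\tau^{2j}$ by \eqref{eq:params}.

Let a leaf $\ell$ be reached through nodes $v_1,\dots,v_q$ with answers $a_1,\dots,a_q$. For a vector $\bj=(j_1,\dots,j_q)$ of nonnegative integers, put $|\bj|=\sum_ij_i$ and
\[
M_{\ell,\bj}=\prod_{i=1}^q\Delta_{v_i,a_i,j_i}.
\]
The factors are independent, and the series in \eqref{eq:node} converge absolutely. Multiplying them gives
\[
F=\sum_{\ell\text{ accepting}}\ \sum_{\bj}\E M_{\ell,\bj}.
\]
For fixed $\bj$, apply the inequality in \eqref{eq:node} one level at a time, from the leaves to the root. This gives
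\[
\sum_\ell\E|M_{\ell,\bj}|\le\tau^{2|\bj|}.
\]
By \eqref{eq:params}, we also have $\sum_{\bj}\tau^{|\bj|}=(1-\tau)^{-q}\le N^\gamma$.

Keep the terms with $\ell$ accepting and $\tau^{|\bj|}\ge N^{-3\gamma}$. At most $N^{4\gamma}$ vectors $\bj$ satisfy this condition. Each has $|\bj|\le3\gamma n\le n$, so the retained matrices are simple. Their expected absolute values sum to at most $\sum_{\bj}\tau^{2|\bj|}\le N^\gamma$. The discarded terms contribute at most $N^{-3\gamma}\sum_{\bj}\tau^{|\bj|}\le N^{-2\gamma}$ in absolute value.
\end{proof}

\subsection{A Hard Sign Matrix of Low Rank}

\begin{proof}[Proof of Lemma~\ref{lem:random}]
We first count the restrictions of simple matrices to a fixed block with at most $s$ rows and at most $s$ columns, where $s\ge1$. A run is a union of at most $2^c$ rectangles, so it has at most $2^{2^{c+1}s}$ possible restrictions. A simple matrix involves at most $16Jn$ runs. Its sign, its number of factors, and its indices $a_i,j_i$ can be chosen in at most $2(n+1)\cdot2^n\cdot4^n\le N^5$ ways. So the number of restrictions is at most
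\[
N^{Cs},\qquad\text{where } C=5+2^{c+5}J .
\]

Fix an even integer $h\ge8(C+3)/\gamma$. Choose the vectors $v_y$ so that any $h$ of them are linearly independent. This can be done greedily, since each new vector has to avoid at most $N^{h-1}<2^{hn}$ sums of earlier ones. Choose the vectors $u_x$ independently and uniformly. The rows of $\chi$ are then independent, and each row consists of $h$-wise independent uniform signs.

Put $\beta=N^{-3\gamma}$ and $T=N^{4\gamma}$. Define the \emph{excess} of $M$ on a set of entries to be the sum of $M(x,y)\chi(x,y)-\beta|M(x,y)|$ over that set.

\begin{quote}
\textbf{Claim.} For large $n$, the following holds with positive probability. For every simple $M$, every $s\in\{2,4,8,\dots,N\}$, and every set $B$ of $s$ columns, fewer than $s/2$ rows $x$ have excess greater than $T$ on $\{x\}\times B$.
\end{quote}

To prove the claim, fix a row $x$ and a vector $g\in\{-1,0,1\}^B$ with $t$ nonzero entries. If $t=0$, the excess is zero. Otherwise, excess greater than $T$ implies
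\[
\sum_{y\in B}g_y\chi(x,y)>T+\beta t\ge\sqrt{T\beta t}=\sqrt{N^\gamma t}.
\]
The $h$th moment of the left side is the same as for fully independent signs, so it is at most $(ht)^{h/2}$. By Markov's inequality, the event has probability at most $(h/N^\gamma)^{h/2}\le N^{-\gamma h/4}$ for large $n$.

Now take a union bound over sets of $s/2$ rows, sets of $s$ columns, and restrictions of simple matrices to the resulting block. Since the rows are independent, the probability of failure at size $s$ is at most
\[
N^{2s}\cdot N^{Cs}\cdot N^{-\gamma hs/8}\le N^{-s}.
\]
The sum over $s$ is less than $1$, which proves the claim.

Fix vectors for which the claim holds, and fix a simple $M$. For $s$ a power of two, let $f(s)$ be the largest excess of $M$ on an $s\times s$ block. Clearly $f(1)\le1$. For $s\ge2$, order the rows of an $s\times s$ block by their excess. By the claim, the lower $s/2$ rows contribute at most $T$ each. The upper $s/2$ rows form two $(s/2)\times(s/2)$ blocks. Thus
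\[
f(s)\le Ts/2+2f(s/2),
\]
and so $f(N)\le N(nT/2+1)\le(n+1)NT$. This says that $\ip M\chi\le\beta|M|+(n+1)NT$. Applying the same bound to $-M$ finishes the proof.
\end{proof}

\appendix

\section{Appendix: Matching Upper Bounds}

Each oracle in this appendix can simulate one bit of communication with one query, so $n+1$ queries always suffice.

\subsection{Hamming Distance Oracles}\label{app:hd}

We prove the upper bounds in Theorem~\ref{thm:main}. Call a Boolean matrix of deterministic cost at most $c$ a \emph{test}, where $c$ is a constant, and put $T=2^c$. Let $\alpha,\beta\in\zo^T$ record which accepting rectangles contain Alice's row and Bob's column, respectively. The rectangles are disjoint, so the value of the test is the integer $\ip\alpha\beta$. Writing a bar for the bitwise complement,
\[
\dist\big((\alpha,\bar\alpha,0^T),\,(\beta,0^T,\bar\beta)\big)=2T-2\ip\alpha\beta .
\]

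If $k<2T$, the trivial protocol already uses $O(n/k)$ queries. Otherwise put $b=\lfloor k/(2T)\rfloor=\Theta(k)$. Concatenating the encodings of $b'\le b$ tests gives strings at distance $2Tb'-2a\le k$, where $a$ is the number of tests that accept. The players can increase the distance by any fixed amount by padding. So one query to either oracle decides whether all these tests accept, and one query to $\HD_{\le k}$ compares $a$ with any chosen threshold.

The problem $\CIP_{512}$ is the conjunction of $8m=O(n)$ tests, one for each coordinate of $Z$. Grouping them into blocks of $b$ solves it with $O(n/k)$ queries to either oracle.

Now let $\R(F)\le c$, and let $s$ be the least multiple of $b$ with $s\ge200n$. Since $k\le n$, we have $s=O(n)$. As in Newman's theorem \cite{New91}, there are $s$ fixed runs of the protocol such that, on every input, at least $2s/3$ are correct. Indeed, for random runs the failure probability is at most $4^ne^{-s/72}<1$. In each block of $b$ runs, $O(1)$ threshold queries estimate the number that accept to within $b/10$. The total is then known to within $s/10$, which determines $F$. This uses $O(s/b)=O(n/k)$ queries.

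\subsection{Oracles of Bounded VC Dimension}\label{app:vc}

We prove the upper bound in Theorem~\ref{thm:vc}. For $d<8$, use the trivial protocol. Otherwise put $s=\lfloor d/2\rfloor\ge4$. The plan is to cut the matrix into pieces that contain no $s\times s$ rectangle, after which one more query suffices.

Choose independent uniform vectors $u_x,v_y\in\F_2^d$, and let $H(x,y)=\ip{u_x}{v_y}$. The rows of $H$ span a space of dimension at most $d$, so $H$ has VC dimension at most $d$.

Fix an $s\times s$ rectangle $A\times B$, and let $\rho$ be the rank of $\{u_x:x\in A\}$. If $\rho<s/2$, then more than $s/2$ of these vectors lie in the span of their predecessors, and each such span has dimension less than $s/2$. This has probability at most
\[
2^s\big(2^{s/2-d}\big)^{s/2}\le2^{s-3s^2/4}\le2^{-s^2/2}.
\]
Given $\rho\ge s/2$, the matrix $H$ is constant on $A\times B$ with probability at most $2\cdot2^{-s^2/2}$. So the overall probability that $H$ is constant there is at most $3\cdot2^{-s^2/2}\le2^{-s^2/4}$.

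There are at most $2^{2ns}$ such rectangles. Hence, for $t=\lfloor8n/s\rfloor+1$, there are matrices $H_1,\dots,H_t$ of this form such that on every $s\times s$ rectangle at least one of them is non-constant.

To compute an arbitrary $F$, the players query $H_1,\dots,H_t$. The set $S$ of inputs consistent with the answers contains no $s\times s$ rectangle. The matrix $F\circ\one_S$ therefore has VC dimension less than $2s\le d$: if $2s$ columns showed all patterns, then $2^s\ge s$ rows would equal $1$ on the first $s$ of them. The players query this matrix and output the answer. In total they make $t+1=O(n/d)$ queries.

\begin{thebibliography}{FGHH25}

\bibitem[AW09]{AW09}
S.~Aaronson and A.~Wigderson.
Algebrization: A new barrier in complexity theory.
\emph{ACM Transactions on Computation Theory}, 1(1), 2009.

\bibitem[CHHS23]{CHHS23}
T.-M.~Cheung, H.~Hatami, K.~Hosseini, and M.~Shirley.
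Separation of the factorization norm and randomized communication complexity.
In \emph{CCC}, 2023.

\bibitem[CLV19]{CLV19}
A.~Chattopadhyay, S.~Lovett, and M.~Vinyals.
Equality alone does not simulate randomness.
In \emph{CCC}, 2019.

\bibitem[Dud67]{Dud67}
R.~M.~Dudley.
The sizes of compact subsets of Hilbert space and continuity of Gaussian processes.
\emph{Journal of Functional Analysis}, 1(3):290--330, 1967.

\bibitem[FGHH25]{FGHH25}
Y.~Fang, M.~G\"o\"os, N.~Harms, and P.~Hatami.
Constant-cost communication is not reducible to $k$-Hamming Distance.
In \emph{STOC}, 2025.

\bibitem[FHHH24]{FHHH24}
Y.~Fang, L.~Hambardzumyan, N.~Harms, and P.~Hatami.
No complete problem for constant-cost randomized communication.
In \emph{STOC}, 2024. arXiv:2404.00812.

\bibitem[GHR25]{GHR25}
M.~G\"o\"os, N.~Harms, and A.~Riazanov.
Equality is far weaker than constant-cost communication.
arXiv:2507.11162, 2025.

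\bibitem[GHRS26]{GHRS26}
M.~G\"o\"os, N.~Harms, F.~K.~Richter, and A.~Sofronova.
No constant-cost protocol for point--line incidence.
arXiv:2604.03805, 2026.

\bibitem[GS96]{GS96}
A.~Garcia and H.~Stichtenoth.
On the asymptotic behaviour of some towers of function fields over finite fields.
\emph{Journal of Number Theory}, 61(2):248--273, 1996.

\bibitem[Hau95]{Hau95}
D.~Haussler.
Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension.
\emph{Journal of Combinatorial Theory, Series A}, 69(2):217--232, 1995.

\bibitem[HHH23]{HHH23}
L.~Hambardzumyan, H.~Hatami, and P.~Hatami.
Dimension-free bounds and structural results in communication complexity.
\emph{Israel Journal of Mathematics}, 253:555--616, 2023.

\bibitem[HSZZ06]{HSZZ06}
W.~Huang, Y.~Shi, S.~Zhang, and Y.~Zhu.
The communication complexity of the Hamming distance problem.
\emph{Information Processing Letters}, 99(4):149--153, 2006.

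\bibitem[HWZ22]{HWZ22}
N.~Harms, S.~Wild, and V.~Zamaraev.
Randomized communication and implicit graph representations.
In \emph{STOC}, 2022.

\bibitem[KNR99]{KNR99}
I.~Kremer, N.~Nisan, and D.~Ron.
On randomized one-round communication complexity.
\emph{Computational Complexity}, 8(1):21--49, 1999.

\bibitem[New91]{New91}
I.~Newman.
Private vs.\ common random bits in communication complexity.
\emph{Information Processing Letters}, 39(2):67--71, 1991.

\bibitem[NOF26]{NOF26}
\emph{An explicit and optimal separation of BPP from NP in number-on-forehead communication complexity}.
Preprint, arXiv:2612.17397, 2026.

\bibitem[Rub18]{Rub18}
A.~Rubinstein.
Hardness of approximate nearest neighbor search.
In \emph{STOC}, 2018. arXiv:1803.00904.

\end{thebibliography}

\end{document}
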